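# A Short Pathwise Proof for Anomaly Search with Multiple Plays under Delay and Switching Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker must locate $L$ anomalous processes among $M$, may observe $K$ of them per step, and pays for errors, delay and switching. Lambez and Cohen introduced the consecutive controlled sensing (CCS) policy for this problem. Their main theorem states that, as the delay cost $c$ tends to zero, CCS has error probability $O(c)$, a bounded expected number of switches, and asymptotically minimal Bayes risk. We give a short, self-contained proof that treats every $L$ and both regimes of the policy at once. The delay and switching bounds rest on one application of Markov's inequality, the strong law of large numbers, and counting along a sample path. We also show that, in one of the two regimes, the optimality statement needs two qualifications absent from its original formulation and is false without them.

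*Index Terms:* anomaly detection, controlled sensing, switching cost, preemptive scheduling.

## I. Introduction

We study the search for $L$ targets hidden in $M$ cells. A probed cell returns an observation with density $g$ if it holds a target, and with density $f$ if it is normal. Up to $K$ cells can be probed together. A wrong declaration costs $1$, a time step costs $c$, and a switch costs $s=O(c)$.

The model describes tasks such as scanning radio channels or monitoring network nodes when retuning a sensor is expensive. Lambez and Cohen [1] designed the CCS policy for it, and this paper gives a simpler proof of their main theorem. All references to [1] concern its arXiv version.

### A. Connection with Sequential Design of Experiments

Choosing which cells to probe is an instance of Chernoff's sequential design problem [2]. Cohen and Zhao [3] found the optimal rate for anomaly search when switching is free. Vaidhiyan and Sundaresan [4] made Chernoff's rule switch less often, and Chen et al. [5] gave a deterministic policy with switching costs for $K=1$.

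With several plays, a cell may have to be shared between two probing machines, and one machine may have to wait for another. The analysis in [1], which is the only proof for CCS known to us, handles this with seven lemmas. It derives separate exponential tail bounds for exploration times, passage times, machine loads and waiting times. It outlines the extension to $L>1$ and quotes the lower bound from [3].

### B. Main Results

Our proof has two steps.

1. A single integrable random variable $G$, independent of $c$, bounds the exploration time and the number of switches up to constant factors. It also gives a crude bound on the delay. By Fatou's lemma, the sharp delay bound is then needed only along a fixed sample path.
2. On a fixed path we discard $o(\log(1/c))$ steps. Throughout the remaining steps, either one machine is always busy or one cell is always being probed. Either alternative gives the optimal delay, so waiting times are never estimated.

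We also prove the lower bound directly.

The policy has two regimes. In Case 1 we prove the theorem under the ordering convention used in the analysis of [1]. In Case 2 we require $K\le M-L$, and we require that a reordering leave the remaining cells in their places. This is one of the orders that [1] permits. Section IV shows that the optimality claim fails if either requirement is omitted.

### C. Other Related Work

Tsopelakos and Fellouris [6], [7] derive asymptotic optimality from the long-run sampling frequencies of the cells. Their criterion does not apply directly to CCS, whose schedule depends on $c$ and may leave a cell untouched for a fixed fraction of the run.

Several of our tools are standard.

- Last-passage times appear in [1]–[3]. Xing and Fellouris [8] use them, much as we do, to bound the length of a test by a linear term plus an integrable remainder.
- Combining a strong law with uniform integrability is a classical method of renewal theory [9].
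- The CCS schedule is McNaughton's wrap-around schedule [10]. Our two alternatives mirror the two terms in his makespan formula.
- The error bound is the usual change of measure for a gap rule [1], [3], [11], and the lower bound follows the method of [12].

The new part is the pathwise analysis of the adaptive schedule, together with the counterexample in Section IV.

## II. System Model and Problem Statement

Let $1\le L\le K\le M$ and $L<M$. The target set $\mathcal D\subset\{1,\dots,M\}$ has size $L$ and prior probability $\pi_{\mathcal D}>0$. Given $\mathcal D$, observations are independent across cells and time, with law $\mathbf P_{\mathcal D}$. We assume that the Kullback–Leibler divergences
$$a=D(g\|f),\qquad b=D(f\|g)$$
are positive and finite.

A policy $\Gamma$ probes at most $K$ distinct cells at each step, chosen from the past. It stops at a time $\tau$ and declares a set $\delta$. A switch occurs whenever a cell is probed that was not probed at the preceding step, and $\tau_{\rm switch}$ is the total number of switches. Averaging over the prior, the Bayes risk is
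$$R(\Gamma)=\mathbf P(\delta\ne\mathcal D)+c\,\mathbf E\tau+s\,\mathbf E\tau_{\rm switch},\qquad 0<c<1,\quad 0\le s=O(c).$$

If exactly $K$ cells must be probed, idle machines can probe unused cells and discard the results, moving only when the other assignments change. All bounds below remain valid.

## III. The Consecutive Controlled Sensing (CCS) Policy

Let $S_j$ be the sum of $\log(g/f)$ over the observations taken so far from cell $j$. Quantities attached to a step are evaluated just before its observations are drawn. The *suspects* are the cells in $\mathcal H=\{j:S_j>0\}$.

Put $h=-\log c$ and $T=h/I^*$, with the following parameters.

| | Condition | $I^*$ | $K'$ | $u$ |
|---|---|---|---|---|
| Case 1 | $\frac{b}{M-L}\le\frac aL$ | $a+\frac{(K-L)b}{M-L}$ | $K-L$ | $aT$ |
| Case 2 | $\frac{b}{M-L}>\frac aL$ | $\frac{Kb}{M-L}$ | $K$ | $0$ |

In Case 2 we assume $K\le M-L$, so that $K'\le M-L$ in both cases. With $v=K'bT/(M-L)$ we have
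$$u+v=h,\qquad v/b\le T. \tag{1}$$

### A. Description of the Policy

CCS stops as soon as the $L$th largest sum exceeds the $(L+1)$th by at least $h$, and it declares the $L$ cells with the largest sums. Until then it operates as follows.

**1) Exploration.** While $|\mathcal H|\ne L$, probe the cells in round-robin order. We use only that $M$ consecutive exploration steps probe every cell.

**2) Ordering.** When $|\mathcal H|=L$, *list* the other $M-L$ cells in the unit *slots* of the interval $[0,M-L]$. If $K'\ge1$, cut this interval into $K'$ equal parts, one for each of $K'$ *scanning machines*. The cuts divide the slots into *pieces*. Each part has length at least $1$, so a slot has at most two pieces. If $K'=0$, there are no pieces.

Each piece has a *range* $[x,y]$. An undivided slot has range $[0,v]$. If a slot is shared by machines $k$ and $k+1$, and its right piece has length $q$, then:

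- the right piece is its *opening piece*, has range $[0,qv]$, and comes first on machine $k+1$;
- the left piece is its *closing piece*, has range $[qv,v]$, and comes last on machine $k$.

By the choice of $v$,
$$\sum_{\text{pieces of one machine}}(y-x)/b=T. \tag{2}$$

**3) Exploitation.** In Case 1, each suspect is probed at every step by one of the other $L$ machines. In Case 2, suspects are not probed.

Each scanning machine goes through its pieces from left to right. At a piece with cell $j$ and range $[x,y]$, it probes $j$ as long as $S_j\ge-y$, and we call the piece *active*. Once $S_j<-y$, the piece is *completed* for the rest of the phase, and the machine moves on at once.

At a closing piece, the machine first *waits* until the corresponding opening piece is completed. A machine that has completed all its pieces is *finished*. Waiting and finished machines take no observations.

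The phase ends whenever $\mathcal H$ changes, and the policy then returns to Step 1. This includes a change that preserves $|\mathcal H|$, as the analysis in [1] presupposes.

Two facts about an exploitation step follow from these rules.

- **(F1)** An opening piece that is not completed is active, since it comes first on its machine.
- **(F2)** If no piece is active, then we are in Case 1 and some suspect has $S_i<u$.

To see (F2), note that no machine is waiting, by (F1). Hence all pieces are completed, and every listed cell has $S_j\le-v$. Since the test has not stopped, some suspect has $0<S_i<h-v=u$.

The description in [1] leaves the order of the list free. We call the ordering rule *stable* if it satisfies the following condition.

- *Case 1:* the list is reused whenever the suspects are the same as at the previous ordering. The proof in [1] also assumes this, in the discussion after its Lemma 2.
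- *Case 2:* a cell that is listed at two successive orderings keeps its slot. Newly listed cells fill the vacated slots in any way.

The first list is arbitrary in both cases.

### B. Performance Analysis

Let $\rho=\int\sqrt{fg}\in(0,1)$, and let $R^*$ be the Bayes risk of CCS.

**Theorem 1** (Lambez and Cohen [1], with the qualifications above).

1. *(Error bound.)* For every $c$ and every ordering rule, $\mathbf P(\delta\ne\mathcal D)\le\big(\binom ML-1\big)c$.
2. *(Bounded switching.)* For every $c$ and every ordering rule, $\mathbf E\tau_{\rm switch}\le 4KM^2/(1-\sqrt\rho)^2$.
3. *(Asymptotic optimality.)* For every stable ordering rule,
$$R^*\sim\frac{-c\log c}{I^*}\sim\inf_\Gamma R(\Gamma)\qquad\text{as }c\to0.$$

*Proof.* The four lemmas used here are proved in the Appendix. Lemma 1 gives Statement 1, and Lemma 2 together with (3) gives Statement 2. Lemma 3 shows that $\mathbf E\tau\le(1+o(1))T$. Since $s=O(c)$, it follows that $R^*\le(1+o(1))cT$. Lemma 4 gives the matching lower bound for all policies. ∎

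## IV. The Two Qualifications in Case 2

*The number of plays.* Suppose that Case 2 holds with $K>M-L$. Exchanging $f$ with $g$, and $L$ with $M-L$, turns the same decision problem into an instance of Case 1. Theorem 1 then gives $\inf_\Gamma R(\Gamma)\sim ch/J$, where
$$J=b+\frac{(K-M+L)a}{L}<\frac{Kb}{M-L}.$$
Thus no policy attains the rate $I^*$ in this range, and CCS with the roles exchanged attains the correct rate.

*The order of the list.* In Case 2 the true target can spend a time of order $h$ in the list before it is probed. The tail bound in Lemma 2 of [1] therefore does not hold uniformly in $c$ in this case. A reordering at such a late time can unbalance the machines.

**Proposition 1.** Let $M=4$, $K=2$, $L=1$ and $b>3a$. Suppose that exploration probes one cell per step, beginning with cell 1, and that cells are always listed in increasing order. Then $\liminf_{c\to0}R^*/(cT)>1$.

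For example, $f=\mathcal N(0,100)$ and $g=\mathcal N(0,1)$ satisfy $b>3a$. The proof is at the end of the Appendix.

## V. Conclusions

The guarantees of CCS follow from one integrable bound and a counting argument on each sample path. The argument covers any number of targets and both regimes. It also identifies what the ordering rule must preserve: work already done on a normal cell must remain credited to the same slot.

## VI. Appendix

Throughout, we fix the true target set $\mathcal D$.

**Lemma 1** (Error bound). For every $\mathcal D'\ne\mathcal D$, CCS satisfies $\mathbf P_{\mathcal D}(\delta=\mathcal D')\le c$.

*Proof.* The likelihood ratio of $\mathcal D'$ to $\mathcal D$ after $n$ steps is
$$\exp\Big(\sum_{j\in\mathcal D'\setminus\mathcal D}S_j-\sum_{i\in\mathcal D\setminus\mathcal D'}S_i\Big).$$
The two sums have the same positive number of terms. On $\{\tau=n,\ \delta=\mathcal D'\}$, each term of the first exceeds each term of the second by at least $h$, so the ratio is at least $1/c$. Hence
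$$\mathbf P_{\mathcal D}(\tau=n,\delta=\mathcal D')\le c\,\mathbf P_{\mathcal D'}(\tau=n,\delta=\mathcal D').$$
Sum over $n$. ∎

We next place all values of $c$ on one probability space. Draw an infinite i.i.d. sequence for each cell in advance, and let successive probes of the cell reveal successive terms. This standard construction [13, Sec. 4.6] does not change the law of the run.

Let $X_j(r)$ be the sum of the first $r$ log-likelihood ratios of cell $j$, with the sign reversed if $j$ is normal. This random walk has drift $\mu_j=a$ for a target and $\mu_j=b$ for a normal cell. The *count* of a cell is the number of observations taken from it so far. At count $r$ we thus have $S_j=\pm X_j(r)$.

Set
$$\beta=-\log\rho,\qquad B_j=\max\{r\ge0:X_j(r)\le\beta r\},\qquad G=\sum_{j=1}^M(B_j+1).$$
Since $\mathbf E_{\mathcal D}e^{-X_j(r)/2}=\rho^r$, Markov's inequality gives $\mathbf P_{\mathcal D}(X_j(r)\le\beta r)\le\rho^{r/2}$. Therefore
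$$\mathbf E_{\mathcal D}G\le M\sum_{r\ge0}(r+1)\rho^{r/2}=\frac{M}{(1-\sqrt\rho)^2}. \tag{3}$$

Call a cell *settled* once its count exceeds $B_j$. From then on $X_j>0$, so it is a suspect if and only if it is a target. At most $G$ observations are taken from unsettled cells, and only these observations can change $\mathcal H$.

**Lemma 2** (Exploration and switching). For every $c$ and every ordering rule, there are at most $M(G+1)$ exploration steps, and
$$\tau_{\rm switch}\le4KMG,\qquad \tau\le3MG+Mh/\beta.$$

*Proof.* At an exploration step, $\mathcal H\ne\mathcal D$, so some cell is unsettled. Within $M$ steps, either the round robin reaches that cell, or $\mathcal H$ changes, or the test stops. Thus each exploration step begins a block of $M$ steps that contains either a probe of an unsettled cell or the final step. There are at most $G+1$ such steps, which proves the first claim.

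Each exploitation phase follows a change of $\mathcal H$, so there are at most $G$ of them. In such a phase, the assignment of cells to machines changes only at the start or when a piece is completed. This happens at most $1+2(M-L)\le2M$ times. Each change of assignment causes at most $K$ switches, so
$$\tau_{\rm switch}\le K\big(M(G+1)+2MG\big)\le4KMG.$$

Finally, every exploitation step probes a cell with $|S_j|\le h$: either the cell of an active piece or the suspect given by (F2). The inequality $X_j(r)\le h$ forces $r\le B_j$ or $1\le r<h/\beta$. Hence there are at most $G+Mh/\beta$ exploitation steps. Adding the exploration steps bounds $\tau$. ∎

**Lemma 3** (Detection time). For a stable ordering rule, $\limsup_{c\to0}\mathbf E_{\mathcal D}\tau/h\le1/I^*$.

*Proof.* For $h\ge1$, Lemma 2 bounds $\tau/h$ by the integrable variable $3MG+M/\beta$. By the reverse Fatou lemma, it suffices to prove that $\tau\le T+o(h)$ almost surely. We therefore fix a sample path on which $G<\infty$ and $X_j(r)/r\to\mu_j$ for all $j$, and we let $h\to\infty$.

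For $x\ge0$, define the first and last passage counts
$$\sigma_j(x)=\min\{r\ge0:X_j(r)\ge x\},\qquad \lambda_j(x)=\max\{r\ge0:X_j(r)\le x\}.$$
Since $X_j(r)=\mu_jr+o(r)$,
$$\sigma_j(x)=x/\mu_j+o(h),\qquad\lambda_j(x)=x/\mu_j+o(h)\qquad(0\le x\le h). \tag{4}$$

Call an observation of cell $j$ at count $r$ *exceptional* if $r\le B_j$, or if $\sigma_j(y)\le r\le\lambda_j(y)$ for the upper end $y$ of some range. By (4), there are $o(h)$ exceptional observations. Call a step *regular* if it is an exploitation step with no exceptional observation. By Lemma 2, all but $o(h)$ steps are regular, so it remains to count the regular steps. For large $h$ they have three properties.

**(a)** *Each slot holds one and the same normal cell at all regular steps at which one of its pieces is active or completed.*

In Case 1, the suspects at a regular step are probed and hence settled. They are therefore the targets, and they remain suspects forever. By stability, the list never changes after the first regular step.

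In Case 2, the cell of an active piece is settled because the step is regular. The cell of a completed piece is also settled when $h$ is large, because its sum has passed a fixed positive multiple of $h$ in absolute value, whereas $\max_{r\le B_j}|X_j(r)|$ does not depend on $h$. A settled listed cell is normal and is never suspected again. By stability, it keeps its slot forever.

**(b)** *A piece that is in the completed state at a regular step is not active at any later regular step.*

Otherwise, let $[x,y]$ be its range, $j$ its cell as in (a), and $r$ the count of $j$ at the later step. The earlier completion gives $r\ge\sigma_j(y)$, and activity gives $r\le\lambda_j(y)$. The observation would then be exceptional.

**(c)** *A piece with range $[x,y]$ is active at no more than $(y-x)/b+o(h)$ regular steps.*

At these steps its cell $j$ has distinct counts in $[\sigma_j(x),\lambda_j(y)]$. For $x>0$, the lower limit holds because the opening piece has been completed. Now apply (4).

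Consider the last regular step; if there is none, we are done.

Suppose that no piece is active at this step. By (F2), we are in Case 1 and some suspect $i$ has $S_i<u$. As shown in (a), $i$ is a target, and it is probed at every regular step. The number of regular steps is therefore at most $\lambda_i(u)+1=T+o(h)$.

Suppose instead that a piece of machine $k$ is active at this step. By (b), machine $k$ is not finished at any regular step. There are two possibilities.

- *Machine $k$ never waits at a regular step.* Then one of its pieces is active at every regular step. By (c) and (2), there are at most $T+o(h)$ regular steps.

- *Machine $k$ waits at a regular step $t$.* Let $p$ be its closing piece, and let $p'$ be the opening piece of the same slot, which is active at $t$. At earlier regular steps, $p'$ is not completed, by (b), and so it is active, by (F1). At later regular steps, the pieces of machine $k$ before $p$ are not active, again by (b). At those steps, either $p$ is active, or machine $k$ waits and $p'$ is active. Thus $p$ or $p'$ is active at every regular step. By (c) and (1), there are at most $v/b+o(h)\le T+o(h)$ regular steps. ∎

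*Remark 1.* For $K=1$, stability is unnecessary. Case 1 then has no pieces. In Case 2, every regular step probes a normal cell with $X_j\le h$, so there are at most $\sum_{j\notin\mathcal D}(\lambda_j(h)+1)=T+o(h)$ regular steps.

*Remark 2.* A finished machine may instead keep probing its last cell until the phase ends. This adds one alternative to (F2): such a machine is probing a cell with $-v<S_j\le0$. That cell has $|S_j|\le h$, so Lemma 2 still holds. The observation is exceptional, so Lemma 3 still holds.

**Lemma 4** (Lower bound). As $c\to0$, $\inf_\Gamma R(\Gamma)\ge(1-o(1))\,cT$.

*Proof.* We may restrict attention to policies with $R(\Gamma)\le cT$. Under every hypothesis, such a policy has finite expected delay and error probability at most $\eta=cT/\min_{\mathcal D'}\pi_{\mathcal D'}$. Note that $\log(1/\eta)\sim h$.

Let $n_j$ be the expected final count of cell $j$ under $\mathbf P_{\mathcal D}$. For $i\in\mathcal D$ and $j\notin\mathcal D$, put $\mathcal D'=(\mathcal D\setminus\{i\})\cup\{j\}$. The log-likelihood ratio of $\mathcal D$ to $\mathcal D'$ at time $\tau$ is $S_i-S_j$. By Wald's identity, its mean under $\mathbf P_{\mathcal D}$ is $an_i+bn_j$.

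For any laws $P,Q$ and any event $E$, the data-processing inequality gives
$$D(P\|Q)\ge P(E)\log\frac1{Q(E)}-\log2.$$
Taking $E=\{\delta=\mathcal D\}$, we obtain
$$an_i+bn_j\ge(1-\eta)\log(1/\eta)-\log2=(1-o(1))h,$$
uniformly over the policies under consideration.

Let $n_+=\sum_{i\in\mathcal D}n_i$ and $n_-=\sum_{j\notin\mathcal D}n_j$. Averaging over $i$ and $j$ yields
$$(1-o(1))h\le\frac{a\,n_+}{L}+\frac{b\,n_-}{M-L}=\frac{b}{M-L}(n_++n_-)+\Big(\frac aL-\frac b{M-L}\Big)n_+ .$$
We have $n_++n_-\le K\,\mathbf E_{\mathcal D}\tau$ and $0\le n_+\le L\,\mathbf E_{\mathcal D}\tau$. The coefficient in the last term is nonnegative in Case 1 and negative in Case 2. In both cases, the right side is therefore at most $I^*\,\mathbf E_{\mathcal D}\tau$. Averaging over the prior gives $R(\Gamma)\ge c\,\mathbf E\tau\ge(1-o(1))cT$. ∎

This completes the proof of Theorem 1.

*Proof of Proposition 1.* Here $v=h$ and $T=3t_0/2$, where $t_0=h/b$. Fix a sample path as in Lemma 3.

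A settled target is probed only during exploration, so by Lemma 2 its sum stays bounded as $h\to\infty$. The sums of the normal cells are bounded above. Stopping therefore requires $S_j\le-h+O(1)$ for all three normal cells. By (4), each of them needs at least $t_0-o(h)$ observations. Hence $\tau\ge T-o(h)$ almost surely under every hypothesis.

Now let cell 4 be the target. Let $E$ be the event that $X_1(1)<0$ and that $X_j(r)>0$ for all $r\ge1$ and $j=2,3,4$. This event has positive probability, since the walks are independent, $f\ne g$, and a walk with positive drift stays positive with positive probability.

On $E$, the first step makes cell 1 the suspect, and the list is $(2,3,4)$. Machine 1 probes cell 2, while machine 2 works on the opening piece of cell 3. After $t_0/2+o(h)$ steps, machine 2 reaches cell 4, which becomes a suspect and remains one. At that moment, cell 1 has count $1$ and cell 2 has count $t_0/2+o(h)$.

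Every later list is $(1,2,3)$. In it, machine 2 never probes cell 1, and it probes cell 2 only while $X_2\le h/2$. By (4), this happens $o(h)$ more times. Exploration contributes $O(1)$ observations. Machine 1 must therefore still take $t_0-o(h)$ observations from cell 1 and $t_0/2-o(h)$ from cell 2.

Thus $\tau\ge2t_0-o(h)=\tfrac43T-o(h)$ on $E$. By Fatou's lemma,
$$\liminf_{c\to0}\frac{R^*}{cT}\ge1+\tfrac13\,\pi_{\{4\}}\mathbf P_{\{4\}}(E)>1.\qquad∎$$
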